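\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\tr{\mathop{\rm tr}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\im{\mathop{\rm im}\nolimits}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\grad{\mathop{\rm grad}\nolimits}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathbb{V}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\s{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\sll{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\simil{\mathfrak{sim}}
\def\cL{\mathcal{L}}
\def\cY{\mathcal{Y}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Conformally flat manifolds with special holonomy\\ in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The holonomy algebras of conformally flat pseudo-Riemannian manifolds are classified in all signatures and all dimensions $d\geq3$. All conformally flat metrics with a non-generic holonomy algebra are found locally, and each algebra is realized on a geodesically complete manifold. In Lorentzian signature, the algebra $\simil(n)$ occurs on complete globally hyperbolic manifolds, but not on compact ones.
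\end{abstract}

\section{Introduction and the main results}

By a theorem of Kurita \cite{Kur}, a conformally flat Riemannian manifold whose holonomy algebra is smaller than the orthogonal one is locally flat or a product of spaces of constant curvature. For an indefinite metric the holonomy algebra may also preserve an isotropic subspace. Galaev \cite{Gal}, see also the survey \cite{Gal2}, found the local form of such metrics in Lorentzian signature and dimension $n+2\geq4$. He showed that the indecomposable ones have holonomy algebra $\R^n$ or $\simil(n)$. In the other signatures, the weakly irreducible, not irreducible algebras and the corresponding metrics are left undetermined there.

In this paper the problem is solved in every signature. Throughout, $(M,g)$ is a smooth connected conformally flat manifold of signature $(r,s)$, with $r$ pluses, and of dimension $d=r+s\geq3$. Its holonomy algebra is $\g\subset\so(V)$, where $V=\R^{r,s}$ is a tangent space. For subspaces, isotropic means totally isotropic. We put
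$$(x\wedge y)z=\la x,z\ra y-\la y,z\ra x,\qquad (x\odot y)z=\la x,z\ra y+\la y,z\ra x.$$
If $N\subset V$ is isotropic, then restriction to $N$ maps the Lie algebra $N\wedge V$ onto $\gl(N)$ with kernel $N\wedge N^\perp$. The preimage of a subalgebra $\h\subset\gl(N)$ is denoted by
$$\g(N,\h)\simeq\h\ltimes(N\wedge N^\perp).$$

\begin{theorem}\label{T1}
The holonomy algebra of a conformally flat manifold is one of the following:
\begin{itemize}
\item[{\rm I.}] $0$ or $\so(V)$;
\item[{\rm II.}] $\so(V_1)\oplus\so(V_2)$, where $V=V_1\oplus V_2$ is an orthogonal sum of non-zero subspaces;
\item[{\rm III.}] $\so(m,\C)\subset\so(m,m)$, where $r=s=m$;
\item[{\rm IV.}] the stabilizer $\simil(r-1,s-1)$ of an isotropic line;
\item[{\rm V.}] $\g(N,\h)$, where $N$ is isotropic of dimension $k$, and $\h$ is
\begin{itemize}
\item[{\rm a)}] $\so(k_1,k_2)$ with $k_1+k_2=k\geq2$, or
\item[{\rm b)}] the stabilizer of a line in $\sll(N)$, with $k\geq1$, or
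\item[{\rm c)}] $\sll(N)$, with $k\geq2$;
\end{itemize}
\item[{\rm VI.}] the stabilizer $\g(N,\gl(N))$ of an isotropic plane, where $r=s=2$.
\end{itemize}
\end{theorem}

In Lorentzian signature, types IV and V are the two algebras $\simil(n)$ and $\R^n$ of \cite{Gal}. Type III is irreducible for $m\geq3$. It is missing from Theorem 5 of the arXiv version of \cite{Gal}, whose proof uses the claim that such holonomy forces the Einstein condition. The complex sphere described below is not Einstein.

To describe the metrics, let $\V=\R o\oplus V\oplus\R w=\R^{r+1,s+1}$, where $o,w$ are isotropic, orthogonal to $V$, and $\la o,w\ra=1$. Let $\mathcal C\subset\V\setminus\{0\}$ be the light cone, and let
$$\iota(x)=o+x-\tfrac12\la x,x\ra w\in\mathcal C,\qquad x\in V.$$
For a symmetric operator $Q$ on $\V$ whose square is scalar, put
$$M_Q=\{\xi\in\mathcal C:\ \la Q\xi,\xi\ra=1\}$$
with the induced metric. For example, if $\V=\C^{m+1}$ with the form ${\rm Im}(\xi\cdot\xi)$, and $Q=i$, then $M_Q$ is the complex sphere $\xi\cdot\xi=1$. A dot denotes the derivative in $u$, and lower indices of the functions $\sigma$ and $F$ denote derivatives in $u^i$.

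\begin{theorem}\label{T2}
In a neighborhood of each point, the metric $g$ has the following form.
\begin{itemize}
\item[1)] If there is a parallel distribution of isotropic lines, then
\begin{equation}\label{g1}
g=\frac{\la dx,dx\ra}{\la x-z(u),\dot z(u)\ra^2},\qquad x\in V,
\end{equation}
where $z(u)$ is a curve in $V$, and $u=u(x)$ is a solution of the equation $\la x-z(u),x-z(u)\ra=0$ for which the denominator is non-zero.
\item[2)] Let $N$ be a parallel isotropic distribution of rank $k$. Suppose that $k\geq2$ and $(r,s)\neq(2,2)$, or that $N$ contains the image of the Ricci operator (as it does for type {\rm V}). Then
\begin{equation}\label{g2}
g=\frac1{\sigma(u^1,\dots,u^k)^2}\Big(2\sum_{i=1}^kdu^idv^i+\sum_{j=1}^{d-2k}\pm(dy^j)^2\Big).
\end{equation}
\item[3)] If $r=s=2$ and there is a parallel distribution of isotropic planes, then, for some functions $\sigma(u^1,u^2)$ and $F(u^1,u^2)$,
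\begin{equation}\label{g3}
g=\frac2{\sigma^2}\Big(du^1dv^2-du^2dv^1+(v^1du^2-v^2du^1)F_{ij}v^idu^j\Big).
\end{equation}
\item[4)] If $\g$ is of type {\rm II}, {\rm III} or {\rm Va}, then $g$ is locally symmetric and locally isometric to some $M_Q$.
\end{itemize}
Conversely, for arbitrary $z$, $F$ and $\sigma>0$, the metrics \eqref{g1}--\eqref{g3} are conformally flat and have parallel distributions of the stated kind.
\end{theorem}

Thus all non-flat metrics with $\g\neq\so(V)$ are covered, at all points and without regularity assumptions. In Lorentzian signature, the single formula \eqref{g1} replaces the families of Theorems 1 and 2 of \cite{Gal}. The function $\lambda$ that separates the cases there equals $\la\dot z,\dot z\ra$.

\begin{theorem}\label{T3}
Consider the above metrics on simply connected domains.
\begin{itemize}
\item[1)] For \eqref{g1}, let $S\subset\V$ be the span of the vectors $\gamma(u)=\iota(z(u))$, and let $\lambda=\la\dot\gamma,\dot\gamma\ra=\la\dot z,\dot z\ra$. If $S$ is not isotropic, then $\g$ is of type {\rm IV}, except when $\dim S=3$ and $\lambda$ is a non-zero constant; then it is of type {\rm II}. If $S$ is isotropic, then $g$ is locally symmetric, or $\g$ is of type {\rm Vb} with $\dim N=\dim S-1$.
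\item[2)] For \eqref{g2}, let $j+1$ be the dimension of the span of the functions $\sigma-u^i\sigma_i,\sigma_1,\dots,\sigma_k$. If $j=0$, then $g$ is flat. Otherwise $\g$ is of type {\rm V} with $\dim N=j$. For $j\geq2$, the type is {\rm Va} exactly when $\sigma^2$ is a polynomial of degree at most $2$. In the remaining cases it is {\rm Vb} if there is a parallel isotropic line, and {\rm Vc} if there is none.
\item[3)] If $F$ is affine, then \eqref{g3} has the form \eqref{g2}. If $F$ is not affine, and \eqref{g3} is not locally symmetric and has no parallel isotropic line, then $\g$ is of type {\rm VI}.
\end{itemize}
\end{theorem}

The last two theorems are global.

\begin{theorem}\label{T4}
Each algebra from Theorem \ref{T1} is the holonomy algebra of a geodesically complete conformally flat manifold. For the Lorentzian algebra $\simil(n)$, the manifold may in addition be chosen globally hyperbolic with a compact Cauchy hypersurface.
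\end{theorem}

\begin{theorem}\label{T5}
If the holonomy algebra of a compact conformally flat Lorentzian manifold of dimension $n+2\geq3$ preserves an isotropic line, then it is $0$ or $\R^n$.
\end{theorem}

Theorem \ref{T4} provides the globally hyperbolic examples asked for in \cite{Gal}. Theorem \ref{T5} is sharp, since the metric \eqref{g2} with $k=1$ and a non-constant periodic $\sigma$ descends to a torus.

Section \ref{S2} contains formulas for the curvature tensor and the light cone model. Theorems \ref{T1}--\ref{T5} are proved in Sections \ref{S3}--\ref{S7}. The classification rests on the identity \eqref{key}, and the metrics are then obtained without solving partial differential equations. Section \ref{S8} deals with dimension 4.

Several ingredients are known. The immersion into the light cone goes back to Brinkmann \cite{Bri}, and we use it in the form given by the tractor connection \cite{BEG}. The conformally flat symmetric spaces are due to Cahen and Kerbrat \cite{CK}; for the complex sphere see also \cite{Hon}. Apart from \cite{Gal}, the closest work is that of Honda and Tsukada \cite{HT}, who relate conformally flat metrics with nilpotent Ricci operator to centroaffine hypersurfaces. The metrics \eqref{g2} belong to this class, and for $d=2k$ they are Riemann extensions of projectively flat connections \cite{Af}. The passage from $N$ to a parallel isotropic tractor subbundle in Lemma \ref{LW} is taken from \cite{Lis}. The denominator in \eqref{g1} is the square of the retarded distance of Newman and Unti \cite{NU}. The derivation of \eqref{g3} uses the idea of the Kerr theorem \cite{PR}, and these metrics lie in the larger class of self-dual Walker metrics described in \cite{CGGV}.

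\section{The curvature tensor and the light cone}\label{S2}

Except in Section \ref{S7}, we pass to the universal covering when necessary. Then $\g$-invariant subspaces and tensors extend to parallel ones. Let
$$L=\frac1{d-2}\Big(\Ric-\frac{\rm scal}{2(d-1)}\id\Big)$$
be the Schouten operator. Conformal flatness means that
\begin{equation}\label{cf}
R(X,Y)=-(LX\wedge Y+X\wedge LY),\qquad(\nabla_XL)Y=(\nabla_YL)X.
\end{equation}
For a symmetric operator $L$ and $B\in\so(V)$, put $R_L(B)=LB+BL$. Then $R_L(x\wedge y)=Lx\wedge y+x\wedge Ly$, and $R_L$ is self-adjoint for the trace form. Let $\cL$ be the span of all parallel transports of the Schouten operator to the fixed tangent space $V$. It is invariant under the holonomy group. By the Ambrose--Singer theorem,
$$\g=\sum_{L\in\cL}R_L(\so(V)),\qquad \m:=\g^\perp=\{A\in\so(V):\ AL+LA=0\ \text{ for all }L\in\cL\}.$$
Since $[\g,\cL]\subset\cL$, we obtain
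\begin{equation}\label{key}
[B,L^2]=[R_L(B),L]\in\cL\qquad\text{for all }B\in\so(V),\ L\in\cL.
\end{equation}
We will also use the identities, valid for skew-symmetric $A$,
\begin{equation}\label{ids}
R_{x\odot y}(A)=x\wedge Ay+y\wedge Ax,\qquad\tr\big(A(x\wedge y)\big)=-2\la Ax,y\ra.
\end{equation}
If $L^2=\kappa\id$ with $\kappa\neq0$, then $R_L(\so(V))$ is the centralizer of $L$ in $\so(V)$. For non-scalar $L$ it is of type II if $\kappa>0$, and of type III if $\kappa<0$.

On the bundle $\R\xi\oplus TM\oplus\R\eta$, where $\xi,\eta$ are isotropic, orthogonal to $TM$, and $\la\xi,\eta\ra=1$, consider the metric connection
\begin{equation}\label{str}
D_X\xi=X,\qquad D_XY=\nabla_XY-g(X,Y)\eta-g(LX,Y)\xi,\qquad D_X\eta=LX.
\end{equation}
It is flat exactly when \eqref{cf} holds \cite{BEG}. A parallel trivialization turns $\xi$ into an isometric immersion $M\to\mathcal C$, and $D$ into the usual derivative in $\V$. Conversely, let an immersion $\xi$ into $\mathcal C$ induce a non-degenerate metric, and let $\eta$ be the isotropic normal with $\la\xi,\eta\ra=1$. Then \eqref{str} holds with $L=d\eta$, and the Gauss and Codazzi equations are \eqref{cf}. In particular, $\xi$ is unique up to ${\rm O}(\V)$. We regard tangent vectors as vectors in $\V$.

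\begin{lemma}\label{LQ}
The Schouten operator of $M_Q$ is parallel, and every symmetric operator on $V$ with scalar square arises in this way. Conversely, suppose that $\cL=\R L_0$, where $L_0^2$ is scalar and $L_0$ has rank at least $2$. Then $L$ is parallel, $L^2=\kappa\id$, and $\xi(M)\subset M_Q$, where $Q$ is given at any point by
\begin{equation}\label{Q}
Q\xi=\eta,\qquad Q|_{TM}=L,\qquad Q\eta=\kappa\xi.
\end{equation}
\end{lemma}

{\bf Proof.} On $M_Q$ we have $\eta=Q\xi$, so $L=Q|_{TM}$. It is parallel because $Q$ is constant and preserves the normal spaces. Formula \eqref{Q} produces $Q$ from a prescribed operator on $V$.

For the converse, $L_0$ commutes with $\g$ by \eqref{key}, so it extends to a parallel field, and $L=fL_0$. By \eqref{cf}, $df(X)L_0Y=df(Y)L_0X$, whence $df=0$. Now \eqref{str} shows that the operator \eqref{Q} is constant. $\Box$

\begin{lemma}\label{Lconf}
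A parallel isotropic distribution $N\neq0$ remains parallel for the metric $\phi^2g$ if and only if $\grad\phi\in N$.
\end{lemma}

{\bf Proof.} Let $\Upsilon=\grad\ln\phi$. The condition is that $g(\Upsilon,p)X-g(X,p)\Upsilon\in N$ for all $p\in N$ and all $X$. It holds if $\Upsilon\in N$. Conversely, taking $X\in p^\perp\setminus N$ gives $g(\Upsilon,p)=0$, and then $\Upsilon\in N$. $\Box$

\section{Proof of Theorem \ref{T1}}\label{S3}

Suppose that $\g\neq0$, and let $N_0=\sum_{L\in\cL}\im L$.

\begin{lemma}\label{LV}
The algebra $\g$ is of type {\rm V} if and only if $N_0$ is isotropic, and then $N=N_0$. For type {\rm Va} we have $\dim\cL=1$.
\end{lemma}

{\bf Proof.} Let $N=N_0$ be isotropic. Then $\cL\subset S^2N$, and its elements are symmetric maps $N^*=V/N^\perp\to N$. For $z\in N^\perp$ we have $R_L(x\wedge z)=Lx\wedge z$. Hence $N\wedge N^\perp\subset\g\subset N\wedge V$, that is, $\g=\g(N,\h)$. Here $\h\subset\sll(N)$ is spanned by the maps $LB$, where $L\in\cL$ and $B:N\to N^*$ is skew-symmetric. The space $\cL$ is an $\h$-module.

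Choose $L\in\cL$ of maximal rank and write $N=N_1\oplus N_2$ with $N_1=\im L$. We regard $L$ as an isomorphism $N_1^*\to N_1$, so that $L^{-1}$ is a metric on $N_1$. The maps $LB$ form the subalgebra $\so(N_1)\ltimes{\rm Hom}(N_2,N_1)$ of $\h$.

Suppose that $N_2=0$. The module $\sll(N)/\so(N)$ is zero or irreducible, unless the metric has signature $(1,1)$. In that case the only intermediate subalgebras are the two stabilizers of the isotropic lines. So $\h$ is as stated. If $\h=\so(N)$ and $k\geq2$, then all elements of rank $k$ in $\cL$ have the same orthogonal algebra. They are therefore proportional, and $\dim\cL=1$.

Suppose that $N_2\neq0$, and write $L'\in\cL$ as a block matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \beta^t&\delta\end{smallmatrix}\right)$. Since $L$ has maximal rank, the Schur complement $t\delta-t^2\beta^t(L+t\alpha)^{-1}\beta$ of $L+tL'$ vanishes for small $t$. Hence
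\begin{equation}\label{schur}
\delta=0,\qquad\beta^tL^{-1}\beta=0,\qquad\beta^tL^{-1}\alpha L^{-1}\beta=0.
\end{equation}
For $\theta\in N_2^*$, the subspace $\{\beta\theta:L'\in\cL\}\subset N_1$ is isotropic and $\so(N_1)$-invariant. It is non-zero for some $\theta$, because $N=N_0$. So $N_1$ has signature $(1,1)$, and each of these subspaces lies in one of the two isotropic lines. As $N_2^*$ is not a union of two proper subspaces, they all lie in the same line $\R p$.

If $\beta\neq0$, the last equation in \eqref{schur} gives $\alpha\in p\odot N_1$. The elements with $\beta\neq0$ span $\cL$, so $\cL\subset p\odot N$. Applying ${\rm Hom}(N_2,N_1)$ to such an element, we get $p\odot p\in\cL$. Since $N=N_0$, it follows that $\cL=p\odot N$. Thus $\h$ is spanned by the maps $x\mapsto B(y,x)p+B(p,x)y$ with $y\in N$. They preserve $\R p$, include all maps $N/\R p\to\R p$, and induce all of $\gl(N/\R p)$. This is type Vb.

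Conversely, let $\g=\g(N,\h)$ be of type V, and let $Z\in N^\perp$. The map $Y\mapsto R(Y,X)Z$ takes values in $N$. Since $R(N,N^\perp)=0$, the Bianchi identity shows that on $N$ it equals $R(Z,X)$, which is trace-free there. So $\Ric Z=0$, and therefore $N_0\subset N$. For $k=1$ this gives $N_0=N$. For $k\geq2$ we have $N=\h N\subset(N_0\wedge V)N\subset N_0$. $\Box$

\begin{lemma}\label{LN}
Let $\g$ preserve an isotropic subspace $N$ of dimension $k$, where $(k,d)\neq(2,4)$. If $k\geq2$, then $N_0\subset N$. If $N=\R p$, then each element of $\cL$ has the form
$$L_y=p\odot y-\tfrac12\la p,y\ra\id,\qquad y\in V.$$
\end{lemma}

{\bf Proof.} By \eqref{ids}, $N\wedge N^\perp\subset\m$. So
\begin{equation}\label{NN}
Lx\wedge z+x\wedge Lz=0\qquad(L\in\cL,\ x\in N,\ z\in N^\perp).
\end{equation}
In particular, if $x,z$ are independent, then $L$ preserves the plane they span. If $N\neq N^\perp$, take $z$ non-isotropic; then $L$ preserves the radical $\R x$ of this plane. If $N=N^\perp$, then $k\geq3$, and each line in $N$ is an intersection of two such planes. In both cases $L|_N=c\id$, and \eqref{NN} becomes $x\wedge(L+c)z=0$.

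For $k\geq2$ we get $(L+c)N^\perp=0$. Hence $c=0$ and $\im L\subset N$. For $k=1$, the symmetric form of $L+c$ vanishes on $p^\perp$. Hence $L+c=p\odot y$, and $2c=\la p,y\ra$. $\Box$

\medskip
We distinguish four cases. In the first three, the signatures $(4,0)$, $(2,2)$ and $(0,4)$ are excluded.

{\bf Case 1: $\g$ preserves an isotropic subspace of dimension at least 2.} By Lemmas \ref{LN} and \ref{LV}, $\g$ is of type V.

{\bf Case 2: $\g$ preserves an isotropic line $\R p$.} Let $\cY=\{y:L_y\in\cL\}$. If $Bp=cp$, then $[B,L_y]=L_{By+cy}$, so $\cY$ is $\g$-invariant. A direct computation gives
$$L_y^2=\tfrac14\la p,y\ra^2\id+\tfrac12\la y,y\ra\,p\odot p.$$

Suppose that $\cY$ contains a non-isotropic vector. By \eqref{key}, $p\odot Bp\in\cL$ for all $B\in\so(V)$, so $p\odot p^\perp\subset\cL$. By \eqref{ids}, each $A\in\m$ satisfies $p\wedge Ay+y\wedge Ap=0$ for all $y\in p^\perp$. It follows that $Ap=cp$ and that $A$ acts on $p^\perp/\R p$ as the scalar $c$. Skew-symmetry gives $c=0$, so $A\in p\wedge p^\perp$. Thus $\g=(p\wedge p^\perp)^\perp$, which is of type IV.

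Now let $\cY$ be isotropic. If $\cY\subset p^\perp$, then $N_0$ is isotropic and Lemma \ref{LV} applies. Otherwise take $q\in\cY$ with $\la p,q\ra=2$. Then $L_q^2=\id$, and $\g\supset\so(E)$, where $E=\{p,q\}^\perp$. The subspace $\cY\cap p^\perp\subset E$ is isotropic and $\so(E)$-invariant. It is zero, since $E$ does not have signature $(1,1)$. So $\cL=\R L_q$, and $\g$ is of type II.

{\bf Case 3: $\g$ preserves no non-zero isotropic subspace.} Suppose that $\g\neq\so(V)$ and fix $0\neq A\in\m$. Let $L\in\cL$, and let $T$ be the trace-free part of $L^2$. Then $A$ commutes with $T$. By \eqref{key}, $A$ anticommutes with $[T,x\wedge y]=x\odot Ty-Tx\odot y$. By \eqref{ids} this means
$$ATx\wedge y+x\wedge ATy=Ax\wedge Ty+Tx\wedge Ay.$$
Put $x=e_i$, apply both sides to the vector $e^i$ of the dual basis, and sum over $i$. We get $(d-2)AT=-2AT$. So $AT=0$ and $Ax\wedge Ty+Tx\wedge Ay=0$. Applying the last identity to $z\in\ker A$ gives $\la Tz,y\ra Ax=\la Tz,x\ra Ay$. Since $A$ has rank at least 2, we obtain $Tz=0$. Thus $\im T$ lies in the isotropic subspace $\im A\cap\ker A$.

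The sum of the spaces $\im T$ over all $L\in\cL$ is therefore isotropic and invariant, so it is zero. We conclude that $L^2$ is scalar for each $L\in\cL$.

If all these squares were zero, the elements of $\cL$ would anticommute. The last non-zero space $\cL^jV$ would then be invariant and contained in the isotropic space $N_0\cap N_0^\perp$, which is impossible. So some $L\in\cL$ has $L^2=\pm\id$. It is not scalar, and $\g$ contains its centralizer $\mathfrak k$, of type II or III.

Let $V_1,V_2$ be the complex eigenspaces of $L$. The complexification of $\so(V)/\mathfrak k$ is $V_1\otimes V_2$. If neither space has dimension 2, this module is irreducible, and $\g=\mathfrak k$. Otherwise, since the signature $(2,2)$ is excluded, $L^2=\id$ and we may take $V_1,V_2$ real, with $\dim V_1=2$. If also $\dim V_2=2$, we number the spaces so that $V_1$ is indefinite and $V_2$ is definite.

If $V_1$ is definite, the real module $V_1\wedge V_2$ is irreducible. If $V_1$ has isotropic lines $\ell_1,\ell_2$, it is the sum of the inequivalent irreducible modules $\ell_i\wedge V_2$, and the algebra $\mathfrak k+\ell_i\wedge V_2$ preserves $\ell_i$. So again $\g=\mathfrak k$.

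{\bf Case 4: the signatures $(4,0)$, $(2,2)$, $(0,4)$.} Identify $V$ with the quaternions or with the real $2\times2$ matrices. Then $\so(V)=\s_+\oplus\s_-$, where the summands consist of the left and right multiplications by trace-free elements. Elements of $\s_\pm$ have scalar squares. The products $ab$, with $a\in\s_+$ and $b\in\s_-$, identify $\s_+\otimes\s_-$ with the trace-free symmetric operators. We have
$$R_{ab}(a')=(aa'+a'a)b\in\R b,\qquad R_{ab}(b')=(bb'+b'b)a\in\R a$$
for $a'\in\s_+$ and $b'\in\s_-$.

If some $L\in\cL$ has non-zero trace, then $\g$ projects onto both $\s_+$ and $\s_-$. So it is $\so(V)$ or the graph of an isomorphism. Such an isomorphism is given by conjugation by an invertible $v\in V$, and its graph is $\so(v^\perp)$, which is of type II.

Otherwise $\g=\h_+\oplus\h_-$, where $\h_\pm\subset\s_\pm$ are the smallest subspaces with $\cL\subset\h_+\otimes\h_-$. They are non-zero subalgebras. Suppose that one of them is a line $\R J$. If $J^2=0$, then $N_0\subset\im J$ is isotropic, and Lemma \ref{LV} applies.

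If $J^2=\pm\id$, then $J$ is parallel and commutes with $L$. The totally symmetric tensor $\Theta(X,Y,Z)=g((\nabla_XL)Y,Z)$ satisfies $\Theta(X,JY,Z)=-\Theta(X,Y,JZ)$. Moving $J$ once around the three arguments gives $\Theta=0$. So $\cL$ is spanned by one operator $Jb$, whose square is scalar, and $\g$ is of type II, III or V.

Finally, if neither $\h_\pm$ is a line, then each is $\s_\pm$ or a Borel subalgebra of $\sll(2,\R)$. This gives $\so(V)$ and the types IV and VI. The theorem is proved. $\Box$

\section{Proof of Theorem \ref{T2}}\label{S4}

{\bf 1)} Let $\ell$ be the parallel line. Choose a local function $u$ with $\ker du=\ell^\perp$, and put $p=-\grad u$. The operator $\nabla p$ is symmetric with image in $\ell$, so $\nabla_Xp=h\,du(X)p$ for a function $h$. By Lemma \ref{LN}, $Lp=\frac\lambda2p$ for a function $\lambda$. Now \eqref{str} gives
$$D_Xp=du(X)\big(hp+\eta+\tfrac\lambda2\xi\big).$$
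Hence $p=\gamma(u)$ for a curve $\gamma$ in $\mathcal C$, and
\begin{equation}\label{gam}
\la\xi,\gamma\ra=0,\qquad\la\xi,\dot\gamma\ra=1,\qquad\eta=\dot\gamma-h\gamma-\tfrac\lambda2\xi,\qquad\lambda=\la\dot\gamma,\dot\gamma\ra.
\end{equation}
Differentiating the second equality, we find $h=\la\xi,\ddot\gamma\ra$.

Conversely, for any curve $\gamma$ in $\mathcal C$ with $\gamma\wedge\dot\gamma\neq0$, put
$$M_\gamma=\{(u,\xi):\ \xi\in\mathcal C,\ \la\xi,\gamma(u)\ra=0,\ \la\xi,\dot\gamma(u)\ra=1\}.$$
The vectors $\xi,\gamma,\dot\gamma$ are independent, so $M_\gamma$ is a manifold of dimension $d$. On it $du=-\la\gamma,d\xi\ra$, so $\xi$ is an immersion. Define $\lambda$, $h$ and $\eta$ by the above formulas. Then $\xi,\eta$ are isotropic normals with $\la\xi,\eta\ra=1$, so the induced metric is non-degenerate and conformally flat. The vector $\gamma$ is tangent, and $\nabla_X\gamma=h\,du(X)\gamma$. Thus the metrics in question are locally exactly those of the manifolds $M_\gamma$.

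The only freedom in the construction is the group ${\rm O}(\V)$ and the change
\begin{equation}\label{rep}
d\tilde u=f(u)du,\qquad\tilde\gamma=f(u)\gamma.
\end{equation}
Choose $w$ not orthogonal to $\xi$ and $\gamma$ at the given point, and use \eqref{rep} to get $\la\gamma,w\ra=1$. Then $\gamma=\iota(z(u))$, $\xi=\iota(x)/\sigma$ and $g=\sigma^{-2}\la dx,dx\ra$. Since $\la\iota(x),\iota(z)\ra=-\frac12\la x-z,x-z\ra$, the first two equations in \eqref{gam} read
$$\la x-z,x-z\ra=0,\qquad\sigma=\la x-z,\dot z\ra.$$
This gives \eqref{g1} and its converse.

{\bf 2)} We need the following lemma, in which $W$ denotes the span of $\eta(M)$ in $\V$.

\begin{lemma}\label{LW}
If a parallel isotropic distribution $N$ contains $\im L$, then $N\oplus\R\eta$ is a constant isotropic subspace of $\V$. If a constant isotropic subspace $W'$ contains $W$, then $W'\cap\xi^\perp$ is such a distribution. Consequently, $W$ is isotropic if and only if $\g$ is zero or of type {\rm V}, and then $N_0=W\cap\xi^\perp$.
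\end{lemma}

{\bf Proof.} For a section $p$ of $N$, \eqref{str} gives $D_Xp=\nabla_Xp-g(X,p)\eta$, and $D_X\eta=LX\in N$. This proves the first claim. The space $W'\cap\xi^\perp$ is tangent and contains $\im d\eta=\im L$, and the same formula shows that it is parallel. The last claim follows from the first two and Lemma \ref{LV}, since $N_0$ is the smallest parallel distribution containing $\im L$. $\Box$

\medskip
Under either assumption of part 2) we have $\im L\subset N$; for the first one this is Lemma \ref{LN}. Take for $o$, $w$ and $V$ the values of $\xi$, $\eta$ and $TM$ at the given point, and let $p_1,\dots,p_k$ be a basis of $N$ there. Write $\xi=\iota(x)/\sigma$ and $u^i=\la x,p_i\ra$. The distribution $N^\perp$ is orthogonal to the constant space $N\oplus\R\eta={\rm span}(w,p_1,\dots,p_k)$. So the functions $\la\xi,w\ra=1/\sigma$ and $\la\xi,p_i\ra=u^i/\sigma$ are constant along $N^\perp$. Hence $N^\perp=\bigcap\ker du^i$ and $\sigma=\sigma(u^1,\dots,u^k)$, which gives \eqref{g2}.

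Conversely, for the metric \eqref{g2} and $\xi=\iota(x)/\sigma$, one checks that
\begin{equation}\label{eta}
\eta=(\sigma-u^i\sigma_i)w+\sum_i\sigma_ip_i,\qquad g(L\cdot,\cdot)=\sigma^{-1}\sigma_{ij}du^idu^j.
\end{equation}
The distribution spanned by the $\partial_{v^i}$ is parallel by Lemma \ref{Lconf}, and it contains $\im L$.

{\bf 3)} Identify $\V$ with $\wedge^2\R^4$, where $a\wedge b=-\la a,b\ra\,e_0\wedge e_1\wedge e_2\wedge e_3$. Here $\wedge$ is the exterior product. The isotropic 3-dimensional subspaces form two families, exchanged by ${\rm O}(\V)$. They are the spaces $Z\wedge\R^4$ with $Z\neq0$, and the spaces $\wedge^2\Pi$ with $\Pi$ a hyperplane. So we may assume that $N\oplus\R\xi=Z\wedge\R^4$ and $\xi=Z\wedge Y$.

By \eqref{str}, the derivative of the subspace $N\oplus\R\xi$ along $X$ vanishes exactly when $X\in N^\perp=N$. Hence $[Z]$ is a map of rank 2 to $\R P^3$. After a unimodular linear change, locally
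$$Z=e_0+u^1e_1+u^2e_2+F(u^1,u^2)e_3,\qquad N=\ker du^1\cap\ker du^2.$$
Put $Z_i=\partial Z/\partial u^i$. If $X\notin N$, then $\la D_Xp,\xi\ra=-g(X,p)\neq0$ for some section $p=Z\wedge Y'$ of $N$. This implies $Z\wedge Y\wedge dZ(X)\neq0$. So $Z,Z_1,Z_2,Y$ are independent, and
$$\xi=\sigma^{-1}Z\wedge Y_0,\qquad Y_0=e_3+v^1Z_1+v^2Z_2,$$
for some functions $\sigma,v^1,v^2$. Then $g=2\sigma^{-2}\det(Z,Y_0,dZ,dY_0)$. Computing the determinant in the basis $Z,Z_1,Z_2,e_3$ gives \eqref{g3}, and $u^i,v^i$ are coordinates because $g$ is non-degenerate.

For $\sigma=1$ this metric is in the canonical form of Walker \cite{Wal}, so $N={\rm span}(\partial_{v^1},\partial_{v^2})$ is parallel for it. By Lemma \ref{Lconf}, $N$ is parallel for $g$ exactly when $\sigma=\sigma(u^1,u^2)$. For any $F$ and $\sigma$ the metric is induced from $\mathcal C$, so it is conformally flat.

{\bf 4)} By Lemma \ref{LQ} it is enough to show that $\dim\cL=1$. For type Va this is Lemma \ref{LV}. For types II and III, $\g$ is the centralizer of a non-scalar symmetric $L_0$ with $L_0^2=\pm\id$. Then $\m$ consists of the skew-symmetric operators anticommuting with $L_0$. Its complexification is $V_1\wedge V_2$, so it generates the Lie algebra $\so(V)$. For $L\in\cL$, the operator $L_0L$ commutes with $\m$, hence it is scalar. So $\cL=\R L_0$. $\Box$

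\section{Proof of Theorem \ref{T3}}\label{S5}

{\bf 1)} The argument applies to any connected open subset of any $M_\gamma$. If $S$ is isotropic, then $\lambda=0$ and $W\subset S$ by \eqref{gam}. By Lemma \ref{LW}, $\g$ is zero or of type V.

Conversely, if $\g=0$, then $\ell\oplus\R\eta$ is constant, so $S$ is isotropic and $\dim S=2$. Let $\g$ be of type V. Then $L=L_y$ is nilpotent, so $L=\gamma\odot y$. At a point where $L\neq0$ we get $\gamma\in\im L$. Hence $\ell\subset N$ everywhere, and $S\subset N\oplus\R\eta=W$. So $S=W$ is isotropic, and $\dim N=\dim S-1$. Since $\h$ preserves $\ell$, the type is Va or Vb. In the first case $g$ is locally symmetric.

If $S$ is not isotropic, only types II and IV remain, since the other algebras preserve no isotropic line. For type II, the constant operator \eqref{Q} satisfies $Q\gamma=\frac\lambda2\gamma$, so $\lambda$ is a non-zero constant. The eigenvalue $\frac\lambda2$ has multiplicity 2 for $L=L_y$, hence multiplicity 3 for $Q$. The Gram determinant of $\gamma,\dot\gamma,\ddot\gamma$ is $-\lambda^3$, so $\dim S=3$.

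Conversely, let $\dim S=3$ and let $\lambda$ be a non-zero constant. Then $S$ is non-degenerate. The projection of $\xi$ to $S$ has the form $\dot\gamma/\lambda+c\gamma$, and its square is $1/\lambda$. So $\xi\in M_Q$, where $Q=\frac\lambda2$ on $S$ and $Q=-\frac\lambda2$ on $S^\perp$. This gives type II.

{\bf 2)} By \eqref{eta}, $\dim W=j+1$, and Lemma \ref{LW} applies. From $\nabla du^i=\sigma^{-1}(d\sigma\otimes du^i+du^i\otimes d\sigma)$ and \eqref{eta} we obtain
$$\nabla L=\frac1{2\sigma^2}\,\partial_i\partial_l\partial_m(\sigma^2)\,du^i\otimes du^l\otimes du^m.$$
For $j\geq2$, type Va is equivalent to $\nabla L=0$, by Lemmas \ref{LQ} and \ref{LV}. As shown in part 1), a parallel isotropic line lies in $N$. This separates Vb from Vc.

{\bf 3)} The first claim is clear. Under the assumptions of the second, Theorems \ref{T1} and \ref{T2} leave the types Vc and VI. An algebra of type Vc in $\so(2,2)$ preserves only one isotropic plane, so in this case $N\oplus\R\eta$ is constant. It meets $Z\wedge\R^4$ in the plane $N$. Hence it equals $\wedge^2\Pi$ for a fixed hyperplane $\Pi$ containing $Z$. Then $F$ is affine, a contradiction. $\Box$

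\section{Proof of Theorem \ref{T4}}\label{S6}

Let $(M_0,g_0)$ be a connected component of $M_Q$, and let $G$ be the identity component of the centralizer of $Q$ in ${\rm O}(\V)$.

\begin{lemma}\label{Lcomp}
Let $\pi:M_0\to K$ be a smooth $G$-equivariant map to a compact $G$-manifold, and let $\phi$ be the pull-back of a smooth positive function on $K$. Then $\phi^2g_0$ is geodesically complete.
\end{lemma}

{\bf Proof.} Take a geodesic $\xi(t)$ whose velocity has square $\epsilon$. Introduce the parameter $\tau$ by $dt=\phi^2d\tau$; it is comparable with $t$. The equation becomes $\nabla_{\xi'}\xi'=\epsilon\phi\grad\phi$, where $\nabla$ and $\grad$ refer to $g_0$.

For $C\in\so(\V)$, the operator $A=R_Q(C)$ commutes with $Q$. So $A\xi$ is a Killing field that projects to $K$, and
$$\la A\xi,\xi'\ra'=\epsilon\phi\,d\phi(A\xi)$$
is bounded. Put $B(\tau)=R_Q(\xi\wedge\xi')$. By \eqref{ids}, $\tr(CB)=-2\la A\xi,\xi'\ra$. Since $C$ is arbitrary, $B$ is bounded on bounded intervals. Now $\xi'=B\xi$, so $\xi$ and $\xi'$ are bounded on such intervals as well. As $M_0$ is closed in $\V$, the geodesic extends. $\Box$

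\medskip
Taking $\phi=1$ and using Lemma \ref{LQ}, we realize the types I, II, III, Va, and also Vb with $k=1$.

For the next three types, $\pi$ is a submersion, and we choose a non-constant $\phi$ that equals 1 on an open set. Then $\cL$ contains the Schouten operator $L_0$ of $g_0$. The metric $\phi^2g_0$ is not of type II, III or Va. Otherwise its immersion $\phi\xi$ would lie in some $M_{Q'}$. Computing \eqref{Q} on the open set gives $Q'=Q$, and then $\phi\equiv1$.

{\bf Type IV.} Let $Q$ be $1$ on a subspace of signature $(2,1)$ and $-1$ on its orthogonal complement. Then $M_0$ is the product of a one-sheeted hyperboloid $dS_2$ and a pseudo-hyperbolic space. Let $\pi$ map $M_0$ to the circle parametrizing one of the two rulings of $dS_2$. By Lemma \ref{Lconf}, the direction of this ruling remains parallel. Since $L_0$ is not nilpotent, $\g$ is of type IV.

In Lorentzian signature the second factor is the hyperbolic space $H^n$, and the metric descends to $dS_2\times(H^n/\Gamma)$ for any compact hyperbolic manifold $H^n/\Gamma$ (a circle if $n=1$). The product metric is globally hyperbolic with a compact Cauchy hypersurface, and this property is conformally invariant.

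{\bf Type VI.} Let $M_0$ be the complex sphere in $\C^3$, and let $\pi$ map it to the space $\C P^1$ parametrizing one of its two rulings by complex lines. The tangent planes of this ruling are isotropic and parallel, and they remain parallel by Lemma \ref{Lconf}. The algebra $\g$ contains $\so(2,\C)$, so it preserves no line, and $L_0$ is not nilpotent. Hence $\g$ is of type VI.

{\bf Type Vc.} Let $w_0,\dots,w_k$ be a basis of an isotropic subspace $W'\subset\V$, and let $Q=\sum_i\la w_i,\cdot\ra w_i$. Put $\pi(\xi)=(\la\xi,w_i\ra)_i\in S^k$. Then $L_0$ is a definite element of $S^2N$, where $N=W'\cap\xi^\perp$, and $\grad\phi\in N$. So locally both $g_0$ and $\phi^2g_0$ have the form \eqref{g2}. Thus $\g$ is of type V with $\so(k)\subset\h$. Since Va is excluded, $\h=\sll(N)$.

{\bf Type Vb, $k\geq2$.} With the same $w_i$, take $M_\gamma$ for
$$\gamma(u)=w_0+uw_1+f_2(u)w_2+\dots+f_k(u)w_k,\qquad u\in\R,$$
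where the $f_i$ are linearly independent functions with compact support. The fibers of $u$ are copies of $\R^{d-1}$, so $M_\gamma$ is connected. The metric is flat for large $|u|$, where $\eta=w_1$. It is not flat everywhere, since $\dim S=k+1>2$. So it is not locally symmetric, and by Section \ref{S5} it is of type Vb with $\dim N=k$.

By \eqref{str}, a geodesic satisfies
\begin{equation}\label{geo}
\xi''=-\epsilon\eta-\la\eta',\xi'\ra\xi,\qquad\eta=\dot\gamma-h\gamma\in W'.
\end{equation}
Hence the form $\omega(a,b)=\la\xi,a\ra\la\xi',b\ra-\la\xi,b\ra\la\xi',a\ra$ on $W'$ is constant along it. From $\la\xi',\gamma\ra=-u'$ and $\la\xi',\dot\gamma\ra=-hu'$ we get
$$u'=\omega(\gamma,\dot\gamma),\qquad\la\xi,b\ra'=\omega(\dot\gamma,b)-\omega(\gamma,\ddot\gamma)\la\xi,b\ra\quad(b\in W').$$
Since $\gamma\wedge\dot\gamma$ is bounded, so is $u'$. On a bounded interval, the second equation then bounds $\la\xi,b\ra$ and $\la\xi',b\ra$ for all $b\in W'$. This bounds $h$, $h'$, $\eta$ and $\la\eta',\xi'\ra$. So \eqref{geo} is a linear equation with bounded coefficients. As $M_\gamma$ is closed in $\R\times\V$, the geodesic extends. $\Box$

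\section{Proof of Theorem \ref{T5}}\label{S7}

Let the signature be $(n+1,1)$. By Theorem \ref{T1} we must exclude types II and IV. These algebras preserve at most two isotropic lines. After passing to a finite covering, $M$ is oriented and has a parallel line $\ell$ spanned by a global vector field $p$. Write $\nabla p=\omega\otimes p$, and let $\Omega=d\omega$ be the curvature of $\ell$. In both cases $\g$ acts non-trivially on $\ell$, so $\Omega\not\equiv0$.

Locally we use the notation of \eqref{gam}. Let $a$ be the tangential part of $\ddot\gamma$. Since $h=\la\xi,\ddot\gamma\ra$, we have
\begin{equation}\label{Om}
dh=a^\flat+\la\xi,\dddot\gamma\ra du,\qquad\Omega=dh\wedge du=\gamma^\flat\wedge a^\flat,\qquad\la\gamma,a\ra=-\lambda.
\end{equation}

{\bf Step 1: $\lambda$ is constant.} The function $\lambda$ is defined on all of $M$ by $Lp=\frac\lambda2p$, and locally it depends only on $u$. If it is not constant, it attains a non-zero regular value. Near the corresponding compact level set we may take $u=\lambda$, so that $\gamma$ and $h$ are defined along the whole level set. The field $\gamma$ is tangent to it, and $dh(\gamma)=-\lambda\neq0$. This is impossible at a maximum of $h$.

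{\bf Step 2: $\lambda=0$.} For a local field $q$ with $g(p,q)=1$ we have $\Omega(X,Y)=g(R(p,q)X,Y)$. The covariant derivatives of $p\wedge q$ lie in $p\wedge p^\perp$, on which $R$ vanishes. So the divergence of $\Omega$ is obtained by evaluating the divergence of $R$ on $p\wedge q$.

By Lemma \ref{LN}, $\tr L=\frac{4-d}2\lambda$, which is constant. Then \eqref{cf} shows that the Ricci tensor is a Codazzi tensor, so $R$ is divergence-free. Thus $\Omega$ is exact and coclosed, and by \eqref{Om}
$$0=\int_M\la\Omega,\Omega\ra=-\int_M\lambda^2.$$

{\bf Step 3.} Now $\la\ddot\gamma,\eta\ra=0$ and $\la\gamma,\dddot\gamma\ra=0$. So $a=\ddot\gamma-h\eta$ lies in $\ell^\perp$, and $\la a,a\ra=\la\ddot\gamma,\ddot\gamma\ra$ depends only on $u$. In Lorentzian signature, $\Omega\neq0$ is equivalent to $\la a,a\ra>0$. Hence the non-empty open set $U=\{\Omega\neq0\}$ is a union of leaves of $\ell^\perp$.

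The change \eqref{rep} replaces $a$ by $a/f$ modulo $\ell$. So on $U$ there is a unique normalization with $\la a,a\ra=1$ and $\gamma$ a positive multiple of $p$. With it, $\gamma$, $du$, $h$ and $a$ are defined on all of $U$. By \eqref{str}, $\nabla_Xa=du(X)\dddot\gamma^{\top}-hLX$, where $\top$ denotes the tangential part. Therefore
$${\rm div}\,a=0,\qquad[a,\gamma]=0,\qquad dh(a)=1.$$

We claim that $a$ is complete on $U$. Fix a Riemannian metric on $M$ and a complement $E$ to $\ell$ in $\ell^\perp$. Write $a=e+b\gamma$ with $e\in E$. The field $e$ is bounded because $g(e,e)=1$, and $\gamma$ is bounded because $\gamma^\flat=-\Omega(e,\cdot)$. Both are tangent to the leaves of $\ell^\perp$, which are complete for the Riemannian metric. So both fields are complete on $U$. Let $c(t)$ be an integral curve of $e$, let $\Phi_\tau$ be the flow of $\gamma$, and let $\tau'(t)=b(c(t))$. Since $\Phi_\tau$ preserves $a$, the curve $\Phi_{\tau(t)}(c(t))$ is an integral curve of $a$. This proves the claim.

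The flow of $a$ preserves volume and translates $h$. Hence the sets $\{j\leq h<j+1\}$, $j\in\mathbb Z$, all have the same volume. They partition $U$, whose volume is finite and positive. This contradiction proves the theorem. $\Box$

\section{The case of dimension 4}\label{S8}

In signature $(2,2)$ we have $\so(V)=\sll(2,\R)\oplus\sll(2,\R)$. Let $\mathfrak e$, $\mathfrak a$, $\mathfrak n$ be the elliptic, hyperbolic and nilpotent lines in $\sll(2,\R)$, and let $\mathfrak b=\mathfrak a+\mathfrak n$. By Theorems \ref{T1} and \ref{T4}, up to conjugation in ${\rm O}(2,2)$ there are exactly fourteen holonomy algebras of conformally flat metrics:
\begin{center}
\begin{tabular}{ll}
I & $0$,\quad $\so(2,2)$\\
II & $\so(2,1)$,\quad $\so(1,2)$,\quad $\mathfrak e\oplus\mathfrak e$,\quad $\mathfrak a\oplus\mathfrak a$\\
III & $\mathfrak a\oplus\mathfrak e$\\
IV & $\mathfrak b\oplus\mathfrak b$\\
V & $\mathfrak n\oplus\mathfrak e$,\quad $\mathfrak n\oplus\mathfrak a$,\quad $\mathfrak n\oplus\mathfrak n$,\quad $\mathfrak n\oplus\mathfrak b$,\quad $\mathfrak n\oplus\sll(2,\R)$\\
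VI & $\mathfrak b\oplus\sll(2,\R)$
\end{tabular}
\end{center}

The scalar curvature of \eqref{g1} is $2(d-1)\tr L=-(d-1)(d-4)\lambda$, in agreement with \cite{Gal}. So in dimension 4 it vanishes for every curve $z$. In Minkowski space, a timelike straight line with an affine parameter gives $AdS_2\times S^2$. An isotropic straight line with an arbitrary parameter gives the conformally flat plane waves, including the flat metric. Every curve whose lift $\gamma$ spans a subspace of dimension at least 4 gives the holonomy algebra $\simil(2)$.

\end{document}
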